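\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\ssupp}{\mathit{ss}}
\newcommand{\ol}{\overline}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Flags}{\operatorname{Flags}}
\DeclareMathOperator*{\colim}{colim}

\title[Commuting nearby cycles by a cut-off]{A short proof of the microlocal criterion for commuting nearby cycles}
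\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nadler's microlocal criterion for iterated nearby cycles over a polydisk to be independent of the flag. One application of the microlocal Morse lemma, followed by a cut-off, reduces the theorem to the case of a local system on the base. No stratifications are used, and the sheaves need not be constructible.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nearby cycles with respect to several functions need not commute. Topological conditions that control them go back to L\^e~\cite{Le} and Sabbah~\cite{S}, who worked with stratified maps. Maisonobe~\cite{M} proved commutation for complex constructible sheaves and $\mathcal D$-modules ``without slopes''. Kochersperger~\cite{Ko, Ko2} compared the two settings and treated mixed Hodge modules.

Nadler~\cite{N} gave a criterion in terms of real tame singular supports, with no finiteness condition on stalks, for use in Betti geometric Langlands~\cite{NY}. He credits \cite{M, Ko, Ko2} with earlier results implying his main assertions. Microlocal versions with two real parameters appear in work of Li~\cite{Li} and Li--Nadler--Shende~\cite[\S 4]{LNS}.

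This paper gives a short proof of Nadler's theorem at full strength. We begin with the statement for two functions, then describe the argument.

\subsection{Main result}

Let $D\subset \CC$ be an open disk centered at the origin, and let $f=(f_1,f_2):X\to D^2$ be a submersion of complex manifolds. Put $X^\times=\{f_1f_2\neq 0\}$ and $X_0=f^{-1}(0)$. A complex of sheaves $\cF$ on $X^\times$ has two iterated nearby cycles on $X_0$. It also has simultaneous nearby cycles $\Psi\cF$, which map to both.

\begin{theorem}[Nadler]\label{thm:intro}
If the singular support of $\cF$ lies in a closed conic set $\Lambda\subset T^*X^\times$ that is $f$-non-characteristic and $f$-Thom at the origin, then both maps
$$
\psi_{f_1}\psi_{f_2}\cF \longleftarrow \Psi\cF \longrightarrow \psi_{f_2}\psi_{f_1}\cF
$$
are equivalences.
\end{theorem}

Both hypotheses concern the restrictions of the covectors of $\Lambda$ to the fibers of $f$. The first says that nonzero covectors have nonzero restrictions. The second says that the limits of these restrictions over $X_0$ lie in a tame conic isotropic subset of $T^*X_0$.

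\begin{remark}
Theorem~\ref{thm:main} treats any number of functions and all partial flags, with monodromy. It contains \cite[Theorem 4.2.1]{N}, where $\Lambda$ is further assumed to be a tame Lagrangian and $\cF$ to be weakly constructible. Theorem~\ref{thm:real} is the real version.
\end{remark}

\subsection{Method}

Near a point of $X_0$, write $X=M\times D^n$. There are three steps.

\begin{enumerate}
\item When $M$ is a point, the theorem is about local systems on the base. It holds because shrinking a punctured disk is a homotopy equivalence (Lemma~\ref{l:base}).
\item For a small ball $U\subset M$ and a much smaller disk $D$, the sheaf $V\mapsto \Gamma(U\times V,\cF)$ on the punctured base is a local system. This is the Morse lemma for a single function $g(y)+h(z)$ on $U\times V$ (Lemma~\ref{l:tube}).
\item Cutting $\cF$ off to $U$ makes its support proper over the base. By (1) and (2), the cone of a comparison map then has no global cohomology. But any germ of a class in the original cone comes from such a global class, once $U$ is small enough.
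\end{enumerate}

The saving comes from the last step. The proof in \cite{N} computes the stalk of each iterated functor. To do so it chooses $2^n-1$ successive radii and builds a manifold with corners whose faces are indexed by flags. It identifies the stalks with sections over these faces by an induction using Whitney stratifications and Thom's isotopy lemma, and then deforms one face to another.

We never compute these stalks, so all of that geometry drops out. We also need no constructibility or singular support estimate for the intermediate nearby cycles, and no base change theorem beyond the classical ones. The one microlocal step does not involve flags at all.

\subsection{Acknowledgements}

The theorem, the functors of \S\ref{s:constr}, and the device of separating off the unwinding are taken from \cite{N}. Lemma~\ref{l:radial} is a case of the microlocal Bertini--Sard theorem \cite[Proposition 8.3.12]{KS}; the proof we include is the curve selection argument that ends Nadler's proof.

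Pushing forward from a small tube is the classical idea of Milnor~\cite{Mi} and L\^e~\cite{Le}. To our recollection, local direct images also underlie the topological part of \cite{M}, whose statement we take from \cite{Ko}. For one real parameter, Nadler--Shende~\cite{NS} use non-characteristic propagation on such tubes to compute stalks, without constructibility. What we add is the arrangement of steps (2) and (3), which makes a stalk computation unnecessary.

\section{Preliminaries}

\subsection{Tame geometry}

\emph{Tame} means subanalytic, or definable in a fixed o-minimal structure. We use only curve selection~\cite{vdDM}: if $A\subset\RR^m$ is tame and $0\in\ol A\setminus A$, there is a tame $C^1$ curve $y:(0,1)\to A$ with $y(t)\to 0$ as $t\to 0$. In the subanalytic case it can be taken analytic.

\subsection{Microlocal geometry}

Cotangent bundles are those of the underlying real manifolds, with symplectic form $\omega=\sum d\xi_i\wedge dy_i$. A subset is \emph{conic} if it is stable under positive scaling of covectors. A tame subset is \emph{isotropic} if $\omega$ vanishes on each tame submanifold it contains.

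\begin{lemma}\label{l:radial}
Let $M\subset \RR^m$ be an open neighborhood of $0$, and let $\Sigma\subset T^*M$ be tame, conic and isotropic. Put $\rho(y)=|y|^2$. Then $(y,d\rho_y)\notin\Sigma$ for all sufficiently small $y\neq 0$.
\end{lemma}

\begin{proof}
If not, curve selection gives a curve $y(t)\neq 0$ tending to $0$ with $(y(t),d\rho_{y(t)})\in\Sigma$. The map $(s,t)\mapsto (y(t),s\,d\rho_{y(t)})$, for $s>0$, takes values in $\Sigma$ and pulls $\omega$ back to $(\rho\circ y)'(t)\,ds\wedge dt$. This form is nonzero at some point, since $\rho\circ y$ is positive and tends to $0$. Near that point the map embeds a surface in $\Sigma$ on which $\omega\neq 0$, a contradiction.
\end{proof}

\subsection{Sheaves}

Let $k$ be a field. By a sheaf on $W$ we mean an object of the dg derived category $\Sh(W)$ of sheaves of $k$-vector spaces. No boundedness or constructibility is imposed, and all functors are derived. For compact $K\subset W$, we write $\Gamma(K,\cF)$ for the colimit of the sections over open neighborhoods of $K$.

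\subsubsection{Standard facts}\label{s:facts}

We use two facts of general sheaf theory \cite[\S\S 2.5--2.7]{KS}. They hold for unbounded complexes as well, since our spaces have finite cohomological dimension.

\emph{Base change.} For a Cartesian square of manifolds, the map $g^*f_*\cF\to f'_*g'^*\cF$ is an equivalence if $g$ is a local homeomorphism, or if $f$ is proper on the support of $\cF$.

\emph{Homotopy invariance.} If $\cL$ is locally constant on a manifold $W$, and an open inclusion $W'\subset W$ is a homotopy equivalence, then $\Gamma(W,\cL)\to\Gamma(W',\cL)$ is an equivalence.

In the other direction, suppose a sheaf $\cL$ on an open subset of Euclidean space has invertible restriction maps between nested open balls. Then $\Gamma(V,\cL)\to\cL_z$ is an equivalence for each ball $V$ and each $z\in V$, so $\cL$ is locally constant. In particular, by homotopy invariance, pushforward along a covering or a product projection preserves local constancy.

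\subsubsection{Singular support}

The singular support $\ssupp(\cF)\subset T^*W$ is the closure of the set of covectors $d\phi_w$, for $C^1$ functions $\phi$, such that $(\Gamma_{\{\phi\geq\phi(w)\}}\cF)_w\not\simeq 0$. The only result we need about it is the following.

\begin{lemma}[Microlocal Morse lemma]\label{l:morse}
Let $\cF\in\Sh(W)$, and let $\phi:W\to[0,\infty)$ be smooth and proper. If $d\phi_w\notin\ssupp(\cF)$ whenever $\phi(w)>0$, then $\Gamma(W,\cF)\to\Gamma(\phi^{-1}(0),\cF)$ is an equivalence.
\end{lemma}

This is \cite[Corollary 5.4.19]{KS}. For unbounded complexes, apply the non-characteristic deformation lemma of \cite[\S 2]{RS} to the sets $\{\phi<t\}$. It shows that $\Gamma(W,\cF)\to\Gamma(\{\phi<t\},\cF)$ is an equivalence for all $t>0$, and one lets $t\to 0$.

\section{Nearby cycles}

In this section we construct the functors and the maps between them, and treat the case of the base itself.

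\subsection{Higher-dimensional base}\label{s:constr}

Let $f=(f_1,\ldots,f_n):X\to D^n$ be a submersion of complex manifolds. Put $D^\times=D\setminus\{0\}$ and $[n]=\{1,\ldots,n\}$. For $a\subset[n]$, set
$$
S_a=\{z\in D^n \mid z_i\neq 0 \text{ exactly when } i\in a\}\simeq (D^\times)^a,
\qquad X_a=f^{-1}(S_a),
$$
and let $\iota_a:X_a\to X$ be the inclusion. We abbreviate $S^\times=S_{[n]}$, $X^\times=X_{[n]}$ and $X_0=X_\emptyset$.

Let $c\subset[n]$. On any subspace of $X$ where the $f_i$ with $i\in c$ do not vanish, the universal cover of $(D^\times)^c$ pulls back to a covering $p_c$. The \emph{unwinding} functor $u_c=p_{c*}p_c^*$ carries an action of $\ZZ^c$ by deck transformations. Where the covering is trivial, $u_c\cF$ is a product of copies of $\cF$, one for each sheet. For disjoint $b$ and $c$, we have $u_{b\cup c}\simeq u_bu_c$.

\subsubsection{Iterated nearby cycles}

For $b\subsetneq a$, the naive nearby cycles and the nearby cycles are the functors $\Sh(X_a)\to\Sh(X_b)$ given by
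$$
\nu^a_b=\iota_b^*\iota_{a*},\qquad \psi^a_b=\nu^a_b\,u_{a\setminus b}.
$$
Let $\Flags([n])$ be the poset of chains $a_\bullet=(\emptyset=a_0\subsetneq a_1\subsetneq\cdots\subsetneq a_{\ell+1}=[n])$, where $a_\bullet\leq a'_\bullet$ if $a'_\bullet$ refines $a_\bullet$. Each flag gives two functors $\Sh(X^\times)\to\Sh(X_0)$:
$$
\nu(a_\bullet)=\nu^{a_1}_{a_0}\cdots\nu^{a_{\ell+1}}_{a_\ell},
\qquad
\psi(a_\bullet)=\psi^{a_1}_{a_0}\cdots\psi^{a_{\ell+1}}_{a_\ell}.
$$
The deck transformations of the factors give the monodromy action of $\ZZ^n$ on $\psi(a_\bullet)$. For $n=2$, the three flags give the three functors of Theorem~\ref{thm:intro}.

\subsubsection{Refining a flag}

Put $P_a=\iota_{a*}\iota_a^*$, with unit $\eta_a:\id\to P_a$. Then
$$
\nu(a_\bullet)=\iota_\emptyset^*\,P_{a_1}\cdots P_{a_\ell}\,\iota_{[n]*}.
$$
For $a_\bullet\leq a'_\bullet$, inserting the unit of each new member of the flag defines a map
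$$
r:\nu(a_\bullet)\longrightarrow\nu(a'_\bullet).
$$
These maps form a coherent diagram on $\Flags([n])$. Indeed, list the nonempty proper subsets of $[n]$ in an order extending inclusion. The horizontal composite of their units is a commutative cube of functors, and we restrict it to the vertices indexed by chains.

\subsubsection{Moving the unwinding}

Let $b\subsetneq a$, and work in the open set where $f_i\neq0$ for all $i\in b$. There $u_b$ commutes with $\iota_{a*}$, so the base change map $\iota_b^*p_{b*}\to p_{b*}\iota_b^*$ gives
\begin{equation}\label{eq:exchange}
\nu^a_b\,u_b\longrightarrow u_b\,\nu^a_b.
\end{equation}
Where $p_b$ is trivial, this is the canonical map $\nu^a_b\prod\to\prod\nu^a_b$. Precomposing \eqref{eq:exchange} with $u_{a\setminus b}$ gives $\nu^a_bu_a\to u_b\psi^a_b$. Applying this at each step of a flag, from right to left, we obtain
$$
e(a_\bullet):\nu(a_\bullet)\,u_{[n]}\longrightarrow\psi(a_\bullet).
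$$

\begin{defn}
The \emph{comparison maps} are the natural transformations appearing in the diagrams
\begin{equation}\label{eq:zigzag}
\psi(a_\bullet)\xleftarrow{\ e(a_\bullet)\ }\nu(a_\bullet)\,u_{[n]}
\xrightarrow{\ r\,u_{[n]}\ }\nu(a'_\bullet)\,u_{[n]}
\xrightarrow{\ e(a'_\bullet)\ }\psi(a'_\bullet)
\end{equation}
for $a_\bullet\leq a'_\bullet$. By construction they are $\ZZ^n$-equivariant.
\end{defn}

\begin{remark}\label{rem:same}
These are the maps of \cite[Lemmas 3.2.6 and 3.2.9]{N}. There $r$ is written as a base change map $i^*j_*\to j'_*i'^*$ for open inclusions $j,j'$, which is the unit $\id\to j'_*j'^*$ evaluated on $i^*j_*$. The canonical map $\psi(a_\bullet)\to\psi(a'_\bullet)$ of \cite{N} is \eqref{eq:zigzag} with its first arrow inverted. We will prove, rather than assume, that this arrow is invertible on the sheaves in question.
\end{remark}

\subsection{Compatibilities}

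All of the above is \emph{local}: the functors and maps commute with restriction to open subsets of $X$. In particular, replacing $D$ by a smaller disk changes nothing on $X_0$.

The constructions also apply to the identity map of $D^n$, and we use the same notation in that case.

\begin{lemma}\label{l:proper}
Let $f:X=M\times D^n\to D^n$ be the projection. Let $\cG\in\Sh(X^\times)$ be supported in $K\times S^\times$, with $K\subset M$ compact. Then for each comparison map $\theta$, the map $\Gamma(X_0,\theta_\cG)$ is equivalent to $\theta_{f_*\cG}$.
\end{lemma}

\begin{proof}
By locality, every sheaf met in the constructions is supported over $K$. On such sheaves $f_*$ commutes with $\iota_{a*}$ and $p_{c*}$ by functoriality, and with $\iota_a^*$ and $p_c^*$ by base change. Base change maps are defined by adjunction, so they respect the units $\eta_a$. They also respect \eqref{eq:exchange}, since both routes around the relevant square are the base change map exchanging $\iota_b^*$ with $(f\circ p_b)_*$. Finally, over the origin $f_*$ is $\Gamma(X_0,-)$.
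\end{proof}

\begin{lemma}\label{l:base}
For $X=D^n$, the comparison maps are equivalences on locally constant sheaves.
\end{lemma}

\begin{proof}
Let $b\subsetneq a$, and let $\pi:S_a\to S_b$ be the projection. For $\cL\in\Sh(S_a)$ and $V\subset S_b$ open, restrict sections of $\iota_{a*}\cL$ from $D^{[n]\setminus b}\times V$ to $\{0\}\times V$. This gives a natural map
$$
\sigma:\pi_*\cL\longrightarrow\nu^a_b\cL .
$$
Its stalk at $z\in S_b$ is the restriction map
$$
\colim_{V\ni z}\,\Gamma\big((D^\times)^{a\setminus b}\times V,\cL\big)
\longrightarrow
\colim_{V\ni z,\ \delta\to0}\,\Gamma\big((D_\delta^\times)^{a\setminus b}\times V,\cL\big),
$$
where $D^\times_\delta$ is the punctured disk of radius $\delta$. By homotopy invariance, $\sigma$ is an equivalence when $\cL$ is locally constant. It follows from \S\ref{s:facts} that the functors $\nu^a_b$, like the functors $u_c$, preserve local constancy. So it suffices to treat $r$ and \eqref{eq:exchange} on a locally constant sheaf $\cL$.

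On global sections, $\sigma$ is induced by $\eta_b$. Composing along a flag gives an equivalence $\Gamma(S^\times,\cL)\to\nu(a_\bullet)\cL$, induced by inserting all the units $\eta_{a_0},\ldots,\eta_{a_\ell}$. Its composite with $r$ is the corresponding equivalence for $a'_\bullet$. Hence $r$ is an equivalence.

Over a ball in $S_b$, the map \eqref{eq:exchange} is $\nu^a_b\prod\cL\to\prod\nu^a_b\cL$. Both $\cL$ and $\prod\cL=u_b\cL$ are locally constant, so $\sigma$ identifies it with $\pi_*\prod\cL\to\prod\pi_*\cL$. This is an equivalence because $\pi_*$ is a right adjoint.
\end{proof}

\section{Microlocal criterion}

\subsection{Hypotheses}

Let $T^*_f=T^*X/f^*T^*D^n$ be the relative cotangent bundle, with quotient map $\Pi:T^*X\to T^*_f$. For a conic set $\Lambda\subset T^*X^\times$, let $\ol\Lambda_f$ be the closure of $\Pi(\Lambda)$ in $T^*_f$. Let $\ol\Lambda_{f,0}\subset T^*X_0$ be the part of $\ol\Lambda_f$ lying over $X_0$. Both sets are conic.

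\begin{defn}
The set $\Lambda$ is
\begin{enumerate}
\item[(i)] \emph{$f$-non-characteristic} if it contains no nonzero covector in the kernel of $\Pi$;
\item[(ii)] \emph{$f$-Thom at the origin} if $\ol\Lambda_{f,0}$ lies in a tame conic isotropic subset of $T^*X_0$.
\end{enumerate}
\end{defn}

In \cite{N} all sets are tame, and the Thom condition asks that $\ol\Lambda_{f,0}$ itself be isotropic. So the hypotheses there imply ours.

\begin{ex}
Let $X=\CC\times D^n$, and let $\cE$ be any compactly supported sheaf on $\CC$, such as the constant sheaf on a Cantor set. Pull $\cE$ back to $X^\times$ along $(y,z)\mapsto y/(z_1\cdots z_n)$. The singular support $\Lambda$ of the pullback satisfies (i), since this map is a diffeomorphism on each fiber. It satisfies (ii), since $\ol\Lambda_{f,0}\subset T^*_0\CC$. Thus our hypotheses allow sheaves that are not weakly constructible.
\end{ex}

\subsection{Main result}

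Write $\Sh_\Lambda(X^\times)$ for the category of sheaves whose singular support lies in $\Lambda$.

\begin{theorem}\label{thm:main}
Let $f:X\to D^n$ be a submersion, and let $\Lambda\subset T^*X^\times$ be a closed conic set satisfying \textup{(i)} and \textup{(ii)}. Then every comparison map is an equivalence on every $\cF\in\Sh_\Lambda(X^\times)$.

Consequently the functors $\psi(a_\bullet)$ on $\Sh_\Lambda(X^\times)$, with their monodromy, form a diagram on $\Flags([n])$ in which each canonical map $\psi(a_\bullet)\to\psi(a'_\bullet)$ is an equivalence.
\end{theorem}

The second assertion follows from the first, by transporting the equivariant diagram $a_\bullet\mapsto\nu(a_\bullet)u_{[n]}$ along the equivalences $e(a_\bullet)$.

The first assertion can be checked on the stalk at each point $x\in X_0$. Choose tame coordinates $y$ on $X_0$ centered at $x$, and extend them smoothly to a neighborhood of $x$ in $X$. Using the chart $(y,f)$ and locality, we may assume that $f$ is the projection $M\times D^n\to D^n$, where $M\subset\RR^m$ is an open neighborhood of $x=0$. Then $T^*_f=T^*M\times D^n$.

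\begin{lemma}\label{l:tube}
Let $\cF\in\Sh_\Lambda(M\times S^\times)$. There is an open ball $U$ about $0$, with compact closure in $M$, such that after shrinking $D$, the sheaf $V\mapsto\Gamma(U\times V,\cF)$ on $S^\times$ is locally constant.
\end{lemma}

\begin{proof}
By (ii) and Lemma~\ref{l:radial}, we can choose $U=\{|y|<2\epsilon\}$ with $\ol U\subset M$ so that the compact set
$$
\{(y,d\rho_y)\mid \epsilon\leq|y|\leq2\epsilon\}\times\{0\}
$$
misses $\ol\Lambda_f$. Since $\ol\Lambda_f$ is closed, we can shrink $D$ so that
\begin{equation}\label{eq:shell}
(y,d\rho_y;z)\notin\ol\Lambda_f\qquad\text{for }\epsilon\leq|y|\leq2\epsilon,\ z\in D^n.
\end{equation}

Put $B=\{|y|\leq\epsilon\}$. Choose a smooth proper function $g:U\to[0,\infty)$ that vanishes on $B$, with $dg$ a positive multiple of $d\rho$ outside $B$. Given an open ball $V\subset S^\times$ and any point $z_0\in V$, let $h:V\to[0,\infty)$ be the squared norm under a diffeomorphism from $V$ to Euclidean space sending $z_0$ to $0$. The function
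$$
\phi(y,z)=g(y)+h(z)
$$
is proper on $U\times V$, with zero set $B\times\{z_0\}$. At any other point $(y,z)$, we have $d\phi\notin\Lambda$:
\begin{itemize}
\item if $y\notin B$, then $\Pi(d\phi)$ is a positive multiple of $d\rho_y$, and \eqref{eq:shell} applies;
\item if $y\in B$, then $d\phi=f^*dh\neq0$, and (i) applies.
\end{itemize}
By Lemma~\ref{l:morse}, restriction is an equivalence
$$
\Gamma(U\times V,\cF)\xrightarrow{\ \sim\ }\Gamma(B\times\{z_0\},\cF).
$$
For nested balls $V'\subset V$, apply this to both with the same $z_0\in V'$. It follows that $\Gamma(U\times V,\cF)\to\Gamma(U\times V',\cF)$ is an equivalence, which gives local constancy by \S\ref{s:facts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C:\Sh(X^\times)\to\Sh(X_0)$ be the cone of a comparison map. We show that each germ $s_0\in H^i((C\cF)_0)$ is zero. After shrinking $M$, we may assume that $s_0$ is the germ of a class $s\in H^i(M,C\cF)$.

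For this $M$, choose $U$ and shrink $D$ as in Lemma~\ref{l:tube}. Let $j:U\times S^\times\to M\times S^\times$ be the inclusion, and consider the cut-off
$$
\cF\longrightarrow\cG=j_*j^*\cF.
$$
The sheaf $\cG$ is supported in $\ol U\times S^\times$, and $f_*\cG$ is the locally constant sheaf of Lemma~\ref{l:tube}. By Lemmas~\ref{l:proper} and~\ref{l:base}, we have $\Gamma(M,C\cG)\simeq0$. So there is a commutative square
$$
\begin{array}{ccl}
H^i(M,C\cF)&\longrightarrow&H^i(M,C\cG)=0\\[2pt]
\big\downarrow&&\qquad\big\downarrow\\[2pt]
H^i((C\cF)_0)&\longrightarrow&H^i((C\cG)_0).
\end{array}
$$
The bottom arrow is an isomorphism by locality, because $\cF\to\cG$ is an equivalence over $U\times S^\times$. Following $s$ around the square gives $s_0=0$.
\end{proof}

\subsection{Real version}

Now let $D=(-1,1)$, and let $f:X\to D^n$ be a submersion of real manifolds. The functors $\nu(a_\bullet)$, the maps $r$, and conditions (i) and (ii) are defined as before. The following contains \cite[Theorem 4.3.1]{N}.

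\begin{theorem}\label{thm:real}
If a closed conic set $\Lambda\subset T^*X^\times$ satisfies \textup{(i)} and \textup{(ii)}, then $r:\nu(a_\bullet)\cF\to\nu(a'_\bullet)\cF$ is an equivalence for all $\cF\in\Sh_\Lambda(X^\times)$ and all $a_\bullet\leq a'_\bullet$.
\end{theorem}

\begin{proof}
Take each covering $p_c$ to be the identity, so that \eqref{eq:zigzag} reduces to $r$. The inclusion $D_\delta^\times\subset D^\times$ is still a homotopy equivalence, so Lemma~\ref{l:base} holds. The rest of the proof of Theorem~\ref{thm:main} made no use of the complex structure.
\end{proof}

\end{document}
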